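# Sharp bounds for regular subspaces of bounded low-degree functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Whitmeyer proved that every $f:\mathbb F_2^n\to[-1,1]$ of Fourier degree $d$ is $\delta$-regular on an affine subspace of dimension $\Omega(n^{1/d!}/\log^2(n/\delta))$. We improve the exponent from $1/d!$ to $1/d$ and show that $1/d$ is optimal. For $3\cdot2^{-n/2}\le\delta\le n^{-1-d/2}$, we determine the optimal dimension up to an absolute constant factor, simultaneously in $n$, $d$ and $\delta$. On the subspaces we find, $f$ is pointwise within $\delta$ of a constant.

## 1. Introduction

Logarithms are to base 2. Write $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. A function $f=\sum_S\hat f(S)\chi_S$ on $\mathbb F_2^n$ has *degree at most $d$* if $\hat f(S)=0$ whenever $|S|>d$.

Let $U\subseteq\mathbb F_2^n$ be an affine subspace, parametrized by an affine bijection $\phi:\mathbb F_2^k\to U$. We say that $f$ is *$\delta$-regular on $U$* if every nontrivial Fourier coefficient of $f\circ\phi$ has absolute value at most $\delta$. This does not depend on $\phi$. It holds in particular if $|f-c|\le\delta$ on $U$ for some constant $c$.

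Let $K(n,d,\delta)$ be the largest $k$ such that every $f:\mathbb F_2^n\to[-1,1]$ of degree at most $d$ is $\delta$-regular on some affine subspace of dimension at least $k$. In the notation of [IW], $K(n,d,\delta)=n-\max_f\mathsf r(f,\delta)$.

### Previous results

The main theorem of Iyer and Whitmeyer [IW] is
$$K(n,d,\delta)=\Omega\big(n^{1/d!}\,(\log(n/\delta))^{-2}\big).$$
For $d=1$ their proof gives $\Omega(n/\log(5/\delta))$. In the other direction, they proved
$$K(n,d,\delta)\le 2d\,n^{1/(d-1)}\qquad\text{for } d\ge3 \text{ and } \delta<\tbinom nd^{-1}.$$
They asked whether their main theorem can be improved, and what happens for $d=2$. I know of no later improvement of either bound. A folklore density-increment argument, recorded in [IW], gives $K\ge n-1/\delta$, which is vacuous for $\delta\le1/n$.

More is known for polynomials over finite fields and rings of prime-power order.

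- Tardos and Barrington [TB] showed that a degree-$d$ polynomial modulo a fixed prime power is constant on a cube (defined below) of dimension $\Omega(n^{1/d})$.
- Over $\mathbb F_2$ and for fixed $d\ge2$, the optimal dimension is $\Theta(n^{1/(d-1)})$ for affine subspaces, by Cohen and Tal [CT]. For cubes it is $\Theta((n\log n)^{1/d})$, by Alrabiah, Chattopadhyay, Goodman, Li and Ribeiro [ACGLR].

These results use theorems of Chevalley–Warning type and do not cover real-valued functions.

### New results

An *$r$-cube map* is a map $\phi:\{0,1\}^r\to\mathbb F_2^n$ of the form
$$\phi(y)=b+y_1v_1+\dots+y_rv_r,$$
where the $v_j$ are nonzero and have pairwise disjoint supports. Its image is a *cube of dimension $r$*, and is an affine subspace of dimension $r$.

For $R\ge2$ define
$$\Phi_d(R)=\min_{j\in\{1,\dots,d\}}\ j\,(R\log R)^{1/j}.$$
Thus $\Phi_d(R)=d(R\log R)^{1/d}$ when $d\le\ln(R\log R)$, and $\Phi_d(R)=\Theta(\log R)$ for larger $d$.

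**Theorem 1.** Let $n,d\ge1$ and $0<\delta<1$. Suppose that $R:=n/\log(3/\delta)\ge2$.

**(a)** Every $f:\mathbb F_2^n\to[-1,1]$ of degree at most $d$ is within $\delta$ of a constant on some cube of dimension at least $\frac1{4000}\min\{n,\Phi_d(R)\}$. In particular, $f$ is $\delta$-regular on that cube.

**(b)** If $\delta\le n^{-1-d/2}$, then
$$\tfrac1{4000}\,\Phi_d(R)\le K(n,d,\delta)\le 8000\,\Phi_d(R).$$

**(c)** If $\delta\le n^{-1-d/2}$, $d\to\infty$ and $d=o(\log R)$, then
$$K(n,d,\delta)=(1+o(1))\,\frac de\,(R\log R)^{1/d}.$$

The next theorem treats every polynomially small $\delta$ beyond the folklore range. It also shows that (b) needs a hypothesis of the form $\delta\le n^{-\Omega(d)}$.

**Theorem 2.** In the following statements $n\to\infty$, and the implied constants may depend on the fixed parameters.

**(a)** For fixed $d\ge1$ and $a>1$,
$$\Omega\big(n^{1/\min\{d,\,16a\}}\big)\le K(n,d,n^{-a})\le O\big(n^{1/\min\{d,\,\lceil2a\rceil-2\}}\big).$$
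In particular, $K(n,d,n^{-a})=\Theta(n^{1/d})$ whenever $a>(d+1)/2$.

**(b)** For fixed $a\ge1$ and $0<\varepsilon\le1$, if $d=O(n^{1-\varepsilon})$, then $K(n,d,n^{-a})=\Omega(n^{\varepsilon^2/(16a)})$.

For example, when $d=5$ and $\delta=n^{-5}$, the previous bounds were $\Omega(n^{1/120}/\log^2n)$ and $O(n^{1/4})$. The answer is $\Theta(n^{1/5})$.

The method also gives exact constancy for polynomials with few values. Let $G$ be an abelian group. A function $f:\{0,1\}^n\to G$ has degree at most $d$ if $f(x)=\sum_{|S|\le d}c_S\prod_{i\in S}x_i$ with $c_S\in G$, where the $x_i$ are read as the integers $0,1$. For $G=\mathbb R$ this agrees with Fourier degree.

**Theorem 3.** Let $d\ge1$ and $q\ge2$ be integers with $R:=n/\log q\ge2$. For any abelian group $G$, every $f:\{0,1\}^n\to G$ of degree at most $d$ taking at most $q$ values is constant on a cube of dimension at least $\frac1{4000}\min\{n,\Phi_d(R)\}$.

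Conversely, if $q\ge3n^{1+d/2}$, then some $f:\mathbb F_2^n\to\{0,\dots,q-1\}$ of Fourier degree at most $d$ is nonconstant on every affine subspace of dimension greater than $8000\,\Phi_d(R)$.

This improves the exponent $1/d!$ in the affine-disperser corollary of [IW] to $1/d$. It also extends the lower bound for cubes in [ACGLR] from $\mathbb F_2$ to every modulus, including composite ones.

### Method

The proof in [IW] removes one degree at a time, which causes the factorial loss. We use no induction on the degree.

Restricted to an $r$-cube, $f$ still has degree at most $d$. Up to error $\delta$ it therefore shows at most $(3/\delta)^{O(r^d)}$ different patterns, so some pattern is popular. A Cauchy–Schwarz argument shows that some *constant* pattern is at least as popular. For a suitable distribution on cubes, this popularity exceeds the probability that many directions of the cube collapse.

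For the converse we use a random polynomial, as in [IW]. The improvement comes from compressing each subspace before taking the union bound.

Throughout, $B_d(k)=\sum_{i=0}^d\binom ki$. We use two standard estimates:
$$B_d(k)\le(ek/j)^j\quad\text{for } k\ge1 \text{ and } j=\min\{d,k\},\tag{1}$$
$$k\le d\,B_d(k)^{1/d}\quad\text{for } k\ge0.\tag{2}$$
Estimate (2) is trivial for $k<d$, and otherwise follows from $\binom kd\ge(k/d)^d$.

## 2. Few patterns force a nearly constant cube

Let $Z$ be a finite nonempty set. A *random box* consists of $2r$ independent uniform elements $z_j^0,z_j^1\in Z$, for $j\in[r]$. Its *corners* are the tuples
$$z^\omega=(z_1^{\omega_1},\dots,z_r^{\omega_r})\in Z^r,\qquad\omega\in\{0,1\}^r.$$

The following lemma is a form of the Gowers–Cauchy–Schwarz inequality for box norms (see [GT, Appendix B]). We include its proof.

**Lemma 4.** For every family $\mathcal A=(A_\omega)_{\omega\in\{0,1\}^r}$ of subsets of $Z^r$, there is $\eta\in\{0,1\}^r$ such that
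$$\Pr[z^\omega\in A_\eta\text{ for all }\omega]\ \ge\ \Pr[z^\omega\in A_\omega\text{ for all }\omega].$$

*Proof.* Call the right-hand side $\pi(\mathcal A)$. Fix $j$, and condition on all entries of the box except $z_j^0$ and $z_j^1$. For $\beta\in\{0,1\}$, the constraints with $\omega_j=\beta$ now involve only $z_j^\beta$. Let $Q_\beta$ be the conditional probability that they all hold. Then
$$\pi(\mathcal A)=\mathbb E[Q_0Q_1]\le\max_\beta\mathbb E[Q_\beta^2].$$

Moreover, $\mathbb E[Q_\beta^2]=\pi(\mathcal A')$, where $A'_\omega=A_{\omega'}$ and $\omega'$ is $\omega$ with its $j$th coordinate set to $\beta$. So we can remove the dependence of the family on $\omega_j$ without decreasing $\pi$. Doing this for $j=1,\dots,r$ in turn produces a family whose members all equal one $A_\eta$. ∎

Let $Y$ be a metric space, $f:\mathbb F_2^n\to Y$ and $\varepsilon\ge0$. Define the *pattern number* $P_f(r,\varepsilon)$ as the least size of a family $\mathcal G$ of functions $\{0,1\}^r\to Y$ with the following property: for every $r$-cube map $\phi$, some $g\in\mathcal G$ satisfies
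$$\operatorname{dist}\big(f(\phi(y)),g(y)\big)\le\varepsilon\quad\text{for all }y\in\{0,1\}^r.$$

**Proposition 5.** Let $p\ge2$ be an integer, and let $r$ be a positive multiple of $p$ with $8pr\le n$. If
$$P_f(r,\varepsilon)\le r^{\,n/(16p^2)},$$
then $f$ is within $\varepsilon$ of a constant on a cube of dimension greater than $(1-1/p)r$.

*Proof.* Put $h=r/p$, $w=8pr$ and $s=\lfloor n/w\rfloor\ge1$. Since $s\ge n/(2w)$, we have $hs\ge n/(16p^2)$. So there is a family $\mathcal G$ as above with $|\mathcal G|\le r^{hs}$.

Identify $sw$ of the $n$ coordinates with $[s]\times[w]$, and let $Z=[w]^s$. For $z\in Z$, let $v(z)\in\mathbb F_2^n$ be the indicator vector of $\{(i,z(i)):i\in[s]\}$. Call $z,z'\in Z$ *disjoint* if $v(z)$ and $v(z')$ have disjoint supports. For $c\in Y$, let $A_c$ be the set of $(z_1,\dots,z_r)\in Z^r$ such that

- $z_1,\dots,z_r$ are pairwise disjoint, and
- $f(v(z_1)+\dots+v(z_r))$ is within $\varepsilon$ of $c$.

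To each box associate the map
$$\phi(\omega)=\sum_jv(z_j^{\omega_j})=\sum_jv(z_j^0)+\sum_j\omega_ju_j,\qquad\text{where } u_j=v(z_j^0)+v(z_j^1).$$

*Step 1: a popular pattern.* The $2r$ entries of a random box are pairwise disjoint with probability at least
$$\Big(1-\frac{2r}w\Big)^{2rs}=\Big(1-\frac1{4p}\Big)^{2p\cdot hs}\ge2^{-hs},$$
by Bernoulli's inequality. When this happens, $\phi$ is an $r$-cube map, so some $g\in\mathcal G$ satisfies $z^\omega\in A_{g(\omega)}$ for all $\omega$. Hence some fixed $g\in\mathcal G$ satisfies
$$\Pr[z^\omega\in A_{g(\omega)}\text{ for all }\omega]\ge2^{-hs}/|\mathcal G|\ge(2r)^{-hs}.$$

*Step 2: a popular constant pattern.* By Lemma 4, there is $c\in Y$ with
$$\Pr[z^\omega\in A_c\text{ for all }\omega]\ge(2r)^{-hs}.\tag{3}$$

*Step 3: few directions collapse.* Call $j$ *collapsed* if $z_j^0=z_j^1$. These $r$ events are independent, and each has probability $w^{-s}$. So the probability that at least $h$ indices are collapsed is at most
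$$\binom rhw^{-hs}\le(ep)^hw^{-hs}\le\Big(\frac e{8r}\Big)^{hs}<(2r)^{-hs}.$$
Comparing with (3), some box has all its corners in $A_c$ and fewer than $h$ collapsed indices.

Fix such a box. For $i\ne j$ and $\beta,\beta'\in\{0,1\}$, the entries $z_i^\beta$ and $z_j^{\beta'}$ appear in a common corner. That corner lies in $A_c$, so the two entries are disjoint. Thus $u_1,\dots,u_r$ have pairwise disjoint supports, and more than $r-h$ of them are nonzero. The image of $\phi$ is therefore a cube of dimension greater than $r-h$, on which $f$ is within $\varepsilon$ of $c$. ∎

## 3. Large cubes for low-degree functions

**Lemma 6.** Let $f$ have degree at most $d$, and let $r\ge0$.

1. If $f$ takes values in $[-1,1]$ and $0<\delta<1$, then $P_f(r,\delta)\le(3/\delta)^{B_d(r)}$.
2. If $f$ takes at most $q$ values in an abelian group with the discrete metric, then $P_f(r,0)\le q^{B_d(r)}$.

*Proof.* Each coordinate of an $r$-cube map $\phi(y)$ is one of $0$, $1$, $y_j$ or $1-y_j$. Hence $f\circ\phi$ has degree at most $d$.

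In case 1, $f\circ\phi$ lies in the unit ball, in the supremum norm, of the space of real functions on $\{0,1\}^r$ of degree at most $d$. This space has dimension $D=B_d(r)$. Take a maximal subset of the ball with pairwise distances greater than $\delta$. By maximality it is a $\delta$-net. The balls of radius $\delta/2$ about its points are disjoint and lie in the ball of radius $1+\delta/2$. Comparing volumes, the net has at most $(1+2/\delta)^D\le(3/\delta)^D$ points.

In case 2, Möbius inversion determines the coefficients of $f\circ\phi$ from its values at the $B_d(r)$ points of Hamming weight at most $d$. Each value has at most $q$ possibilities. ∎

**Proof of Theorem 1(a) and of the first part of Theorem 3.** For Theorem 1(a), put $q=3/\delta$ and $\varepsilon=\delta$. For Theorem 3, put $\varepsilon=0$. In both cases $R=n/\log q\ge2$, and $P_f(r,\varepsilon)\le q^{B_d(r)}$ by Lemma 6. Let
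$$k=\big\lfloor\min\{n,\Phi_d(R)\}/4000\big\rfloor.$$
It suffices to find a cube of dimension at least $k+1$ on which $f$ is within $\varepsilon$ of a constant.

Suppose $k=0$. Since $2^n\ge q^2>q\ge P_f(0,\varepsilon)$, two distinct points have values within $\varepsilon$ of the same constant. They form a cube of dimension 1.

Suppose $k\ge1$. We apply Proposition 5 with $p=2$ and $r=2k$. We have $8pr=32k\le n$, so it remains to verify
$$B_d(r)\le\frac{R\log r}{64}.\tag{4}$$
Put $j=\min\{d,r\}$. By the choice of $k$, we have $r\le\frac j{2000}(R\log R)^{1/j}$. So (1) gives
$$B_d(r)\le(er/j)^j\le(e/2000)^j\,R\log R.\tag{5}$$

If (4) fails, then $R<64B_d(r)\le64(er)^j$, because $\log r\ge1$. Hence
$$\log R\le6+j\log(er)\le9j\log r.$$
Substituting into (5),
$$B_d(r)\le9j\,(e/2000)^jR\log r\le\frac{9e}{2000}R\log r<\frac{R\log r}{64},$$
a contradiction. So (4) holds, and Proposition 5 gives a cube of dimension greater than $k$. ∎

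## 4. The matching construction

For $F:\mathbb F_2^n\to\mathbb R$, let $\kappa(F)$ be the largest dimension of an affine subspace on which $F$ is constant.

**Lemma 7.** If $F$ has degree at most $d$, integer Fourier coefficients and $\|F\|_\infty<1/\delta$, then $K(n,d,\delta)\le\kappa(F)$.

*Proof.* Choose $H$ with $\|F\|_\infty<H<1/\delta$, and let $f=F/H$. Each Fourier coefficient of a restriction of $F$ to an affine subspace is a signed sum of Fourier coefficients of $F$ (see (6) below), hence an integer. So on any affine subspace where $f$ is nonconstant, it has a nontrivial coefficient of absolute value at least $1/H>\delta$. ∎

**Proposition 8.** Suppose that $W:=\delta^{-1}n^{-(d+1)/2}\ge2$, and let $\rho\ge\max\{2,\,2n/\log W\}$. Then there is a function $F$ of degree at most $d$, with integer Fourier coefficients and $\|F\|_\infty<1/\delta$, such that
$$B_d(\kappa(F))<128\,\rho\log\rho.$$

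*Proof.* Let $M=\lfloor W/2\rfloor\ge1$ and $\Lambda=\log(2M+1)\ge1$. Since $(2M+1)^2\ge2M+2>W$, we have $n\le\rho\Lambda$. Let
$$F=\sum_{1\le|S|\le d}\xi_S\chi_S,$$
where the $\xi_S$ are independent and uniform on $\{-M,\dots,M\}$.

*Boundedness.* The sum has at most $n^d$ terms. By Hoeffding's inequality, each $x$ satisfies
$$\Pr\big[|F(x)|\ge2Mn^{(d+1)/2}\big]\le2e^{-2n}.$$
Also $2Mn^{(d+1)/2}\le1/\delta$. Hence $\|F\|_\infty\ge1/\delta$ with probability at most $2^{n+1}e^{-2n}\le4/e^2<0.6$.

*One affine map.* An affine map $\phi:\mathbb F_2^k\to\mathbb F_2^n$ has the form $\phi(y)_i=b_i+\langle\alpha_i,y\rangle$, where $b\in\mathbb F_2^n$ and $\alpha=(\alpha_1,\dots,\alpha_n)\in(\mathbb F_2^k)^n$. Put
$$\alpha_S=\sum_{i\in S}\alpha_i,\qquad\Sigma(\alpha)=\{\alpha_S:|S|\le d\},\qquad t(\alpha)=|\Sigma(\alpha)|.$$
Note that $0=\alpha_\emptyset\in\Sigma(\alpha)$. The Fourier coefficient of $F\circ\phi$ at $\gamma\in\mathbb F_2^k$ is
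$$\sum_{S:\ \alpha_S=\gamma}\chi_S(b)\,\hat F(S).\tag{6}$$

Let $E(\alpha,b)$ be the event that $F\circ\phi$ is constant. Equivalently, (6) vanishes for every $\gamma\in\Sigma(\alpha)\setminus\{0\}$. These sums involve disjoint nonempty sets of the variables $\xi_S$, and each vanishes with probability at most $1/(2M+1)$. Therefore
$$\Pr[E(\alpha,b)]\le2^{-\Lambda(t(\alpha)-1)}.$$

If $\phi$ is injective, then the $\alpha_i$ include a basis of $\mathbb F_2^k$, so $t(\alpha)\ge B_d(k)$.

*Compression.* We claim that, for each $t\ge2$, there are at most $(2t^2)^n$ distinct events $E(\alpha,b)$ with $t(\alpha)=t$, counting all dimensions $k$ together.

Let $\ell=\lfloor2\log t\rfloor$, so that $\binom t2<2^\ell\le t^2$. A uniformly random linear map $\mathbb F_2^k\to\mathbb F_2^\ell$ identifies two given distinct points with probability $2^{-\ell}$. Hence some linear map $L$ is injective on $\Sigma(\alpha)$.

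Put $\alpha_i'=L\alpha_i$. For all sets $S,T$ of size at most $d$, including the empty set, we have $\alpha'_S=\alpha'_T$ if and only if $\alpha_S=\alpha_T$. Thus $E(\alpha',b)=E(\alpha,b)$. There are at most $2^{\ell n}2^n\le(2t^2)^n$ possible pairs $(\alpha',b)$, which proves the claim.

*Union bound.* Let $t_0=128\rho\log\rho\ge256$. We have $\log t_0\le9\log\rho$, and $t/\log t$ is increasing for $t\ge3$. So every $t\ge t_0$ satisfies $t/\log t\ge12\rho$, and hence
$$n\log(2t^2)\le3\rho\Lambda\log t\le\Lambda t/4.$$
The probability that some event $E(\alpha,b)$ with $t(\alpha)\ge t_0$ occurs is therefore at most
$$\sum_{t\ge t_0}2^{\Lambda t/4-\Lambda(t-1)}\le\sum_{t\ge256}2^{-t/2}<0.1.$$
With positive probability, no such event occurs and $\|F\|_\infty<1/\delta$. Any such $F$ has $B_d(\kappa(F))<t_0$. ∎

**Proof of Theorem 1(b).** We have $\log R\le\log n\le\log(3/\delta)$, so $\Phi_d(R)\le R\log R\le n$. The lower bound now follows from part (a).

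For the upper bound, note that $R\ge2$ forces $n\ge4$, and so $\delta\le1/8$. Fix $j\in\{1,\dots,d\}$. Since $\delta\le n^{-(j+2)/2}$,
$$W_j:=\delta^{-1}n^{-(j+1)/2}\ge\delta^{-1/(j+2)}\ge\sqrt n\ge2,$$
and therefore
$$\log W_j\ge\frac{\log(1/\delta)}{j+2}\ge\frac{\log(3/\delta)}{6j}.$$

Apply Proposition 8 with degree $j$ and $\rho=12jR$, and call the resulting function $F_j$. Since $\log(12jR)\le5j\log R$, we obtain
$$B_j(\kappa(F_j))\le7680\,j^2R\log R\le8000^jR\log R.\tag{7}$$
By Lemma 7 and (2),
$$K(n,d,\delta)\le\kappa(F_j)\le8000\,j(R\log R)^{1/j}.$$
Minimizing over $j$ completes the proof. ∎

**Proof of the second part of Theorem 3.** Take $\delta=3/q$ in the preceding proof. For the minimizing $j$, the function $F_j$ is integer-valued, with $\|F_j\|_\infty<q/3$ and $\kappa(F_j)\le8000\,\Phi_d(R)$. Take $f=F_j-\min_xF_j(x)$. ∎

**Proof of Theorem 1(c).** Put $X=\frac de(R\log R)^{1/d}$. The hypotheses imply
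$$X/d\to\infty,\qquad X/R^{1/d}\to\infty,\qquad X=R^{o(1)}.$$

For $k\ge d$ we have $B_d(k)\ge(k-d)^d/d!$. So Lemma 7, inequality (7) with $j=d$, and Stirling's formula give
$$K(n,d,\delta)\le d+\big(7680\,d^2\,d!\,R\log R\big)^{1/d}=(1+o(1))X.$$

For the lower bound, fix an integer $p\ge2$. Let $r$ be the largest multiple of $p$ that is at most $(1-1/p)X$. Eventually $r\ge d$, $r\ge R^{1/d}$ and $8pr\le R\le n$. By (1),
$$B_d(r)\le(er/d)^d\le(1-1/p)^dR\log R\le d(1-1/p)^dR\log r\le\frac{R\log r}{16p^2},$$
where the last inequality holds for all sufficiently large $d$.

Lemma 6 and Proposition 5 now give
$$K(n,d,\delta)\ge(1-1/p)r=\big((1-1/p)^2-o(1)\big)X.$$
Since $p$ was arbitrary, the result follows. ∎

## 5. Polynomially small error

**Proof of Theorem 2(b).** We first lower the degree by a standard random restriction, and then apply Theorem 1(a).

Let $f:\mathbb F_2^n\to[-1,1]$ have degree at most $d$. Put
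$$\delta=n^{-a},\qquad m=\lfloor(n/d)^{1/4}\rfloor=\Omega(n^{\varepsilon/4}),\qquad j=\lfloor4a/\varepsilon\rfloor\ge1.$$
Since $(j+1)\varepsilon/4>a$, we have $m^{-(j+1)}\le\delta/3$ for large $n$.

Choose a uniformly random $m$-element set $I\subseteq[n]$, and fix the coordinates outside $I$ uniformly at random. Let $g:\mathbb F_2^I\to[-1,1]$ be the resulting restriction of $f$. Given $I$ and $T\subseteq I$, orthogonality gives
$$\mathbb E\big[\hat g(T)^2\mid I\big]=\sum_{S:\ S\cap I=T}\hat f(S)^2.$$

If $|S|\le d$, then $\Pr[|S\cap I|=i]\le\binom di(m/n)^i$. Since $\sum_S\hat f(S)^2\le1$, it follows that
$$\mathbb E\sum_{|T|=i}\hat g(T)^2\le\binom di(m/n)^i.$$
By Cauchy–Schwarz and $d/n\le m^{-4}$,
$$\mathbb E\sum_{|T|=i}|\hat g(T)|\le\left(\binom mi\binom di(m/n)^i\right)^{1/2}\le\frac{(m^2d/n)^{i/2}}{i!}\le\frac{m^{-i}}{i!}.$$
Summing over $i>j$, we find a restriction $g$ whose part $g^{\le j}$ of degree at most $j$ satisfies
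$$\|g-g^{\le j}\|_\infty\le m^{-(j+1)}\le\delta/3.$$

The function $g^{\le j}/2$ takes values in $[-1,1]$. Apply Theorem 1(a) to it, with $m$ variables, degree $j$ and error $\delta/3$. Here $R=m/\log(9n^a)$, so $R\to\infty$ and $R\log R=\Theta(m)$. We obtain a cube of dimension
$$\Omega(m^{1/j})=\Omega\big(n^{\varepsilon^2/(16a)}\big)$$
on which $g^{\le j}$ is within $2\delta/3$ of a constant. On the corresponding cube in $\mathbb F_2^n$, the function $f$ is within $\delta$ of that constant. ∎

**Proof of Theorem 2(a).** For $\delta=n^{-a}$ we have $R\log R=\Theta(n)$, so Theorem 1(a) gives $K=\Omega(n^{1/d})$. Part (b) with $\varepsilon=1$ gives $K=\Omega(n^{1/(16a)})$. Together these prove the lower bound.

For the upper bound, let $j=\min\{d,\lceil2a\rceil-2\}$. Then $j\ge1$ and $(j+1)/2<a$. For large $n$, Proposition 8 applies with degree $j$, $W=n^{a-(j+1)/2}$ and $\rho=O(n/\log n)$. It gives a function $F$ with $B_j(\kappa(F))=O(n)$. By Lemma 7 and (2), $K=O(n^{1/j})$. ∎

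## 6. What remains open

For $\delta=n^{-a}$ with $1<a\le(d+1)/2$, Theorem 2 determines the exponent of $n$ only up to an absolute constant factor: it is $\Theta(1/a)$. The extremal functions in Section 4 are random, so the problem from [IW] of finding explicit ones is not settled here.

## References

[ACGLR] O. Alrabiah, E. Chattopadhyay, J. Goodman, X. Li and J. Ribeiro, *Low-degree polynomials extract from local sources*, ICALP 2022, LIPIcs 229, 10:1–10:20. arXiv:2205.13725.

[CT] G. Cohen and A. Tal, *Two structural results for low degree polynomials and applications*, APPROX/RANDOM 2015. arXiv:1404.0654.

[GT] B. Green and T. Tao, *Linear equations in primes*, Annals of Mathematics 171 (2010), 1753–1850.

[IW] S. Iyer and M. Whitmeyer, *Searching for regularity in bounded functions*, ICALP 2023, LIPIcs 261, 83:1–83:20. arXiv:2207.13312.

[TB] G. Tardos and D. A. Mix Barrington, *A lower bound on the mod 6 degree of the OR function*, Computational Complexity 7 (1998), 99–108.
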